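# Regional variation in wage dispersion identifies the effects of a national minimum wage

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies what regional wage distributions reveal about a minimum wage that is the same everywhere. Differences in wage levels alone do not narrow the worst-case bounds on its employment effect. Once regions also differ in latent dispersion, a single cross-section identifies each region's employment and wage distribution at every level of the minimum wage. The result allows an unknown number of unobserved worker types, unknown employment responses, spillovers at every quantile, and correlation among regional characteristics. It requires neither an untreated region nor parallel trends. For the one-type model, I give an estimator that is asymptotically Normal at the parametric rate, and I show that without dispersion differences no estimator in the same model beats a logarithmic rate.

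## 1 Introduction

Can the effects of a minimum wage be learned when every region faces the same one? The usual approach compares regions where it binds more with regions where it binds less, following Card (1992) and Lee (1999). Haanwinckel (2026) shows, mainly through simulations, that the resulting regressions are fragile. Their exposure measures respond to the policy, and their functional forms conflict with standard theory. They are also confounded by mean reversion and by differences in wage dispersion. His analysis leaves open whether the fault lies with these regressions or with the data.

I answer that question for a class of economies that contains his Normal-markdown model and Lee's location-scale model with a dense set of unknown shapes.

The first contribution is negative. If regions differ only in wage levels, the identified set for the average employment effect equals the worst-case bounds (Proposition 1).

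The second contribution is the main one. If regions also differ in latent dispersion, one cross-section of wage distributions identifies all minimum wage counterfactuals, region by region (Theorem 1). The researcher needs no knowledge of how workers and firms respond, of the number of worker types, or of any region's latent parameters. The heterogeneity that biases Lee's regression is therefore a source of identification. The reason is that a slightly more dispersed region looks like an average of a richer region and a poorer one. This relation survives any response that operates worker by worker, and it reveals the scale on which regions are richer or poorer.

The third contribution concerns estimation. With one worker type and no trend in latent wage levels, a minimum distance estimator converges at rate $R^{-1/2}$, where $R$ is the number of regions, provided regional samples are large (Theorem 2). If dispersion is held constant in the same model, every estimator has error of order at least $1/\log(\text{sample size})$ (Theorem 3).

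Section 2 describes the model. Sections 3 and 4 study identification, Section 5 studies estimation, and Sections 6 and 7 discuss uses and limits. Proofs are in the appendix.

**Related literature.** Meyer and Wise (1983) infer employment effects from a parametric latent distribution fitted to wages that the policy leaves unchanged. Dickens, Machin, and Manning (1998) document the sensitivity of that method. Autor, Manning, and Smith (2016) and Cengiz et al. (2019) use state-level laws, and Giupponi et al. (2024) use high-wage regions as controls. In difference-in-differences designs without untreated units, de Chaisemartin et al. (2026) need nearly untreated units or restrictions on effect heterogeneity; see also Callaway, Goodman-Bacon, and Sant'Anna (2024). Theorem 1 uses none of these sources of identification.

Several mathematical ingredients have precedents. Transformations preserving the heat equation were studied by Appell (1892) and classified in general dimension by Shimomura (2000), among others. Lemma 2 extends the classical calculation to mixtures. Le et al. (2026) treat the same equation as an obstacle to identifying infinite mixtures. Kashaev (2023) exploits a Normal latent index in a nonparametric choice model, but there the index is shifted by observed covariates. The extrapolation step in Theorem 2 follows the approach of Demanet and Townsend (2019).

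## 2 Setup

### 2.1 Economies and the effects of interest

A region has a latent employment level $A>0$, a wage level $\mu$, and further characteristics $\theta$ in a connected open set $\Theta\subset\mathbb R^p$. None is observed. Given the log minimum wage $mw$, write $x=\mu-mw$ and $z=(x,\theta)$.

There are $J$ unobserved worker types. Type $j$ has share $\pi_j(\theta)$ and Normal log skill with mean $\mu+m_j(\theta)$ and variance $v_j(\theta)$. A type-$j$ worker whose log skill exceeds $mw$ by $u\in\mathbb R$ generates a nonnegative measure $K_j(u,\cdot)$ of jobs, indexed by the log wage minus $mw$. I call the kernels $K_j$ the *mechanism*. With $\phi_v$ the $N(0,v)$ density, the region's distribution of jobs is $A\,H(z)$, where

$$
H(z)=\sum_{j=1}^J\pi_j(\theta)\,h_j\big(x+m_j(\theta),v_j(\theta)\big),\qquad
h_j(y,v)=\int\phi_v(u-y)K_j(u,\cdot)\,du. \tag{1}
$$

The observed wage distribution $W(z)$ is $H(z)$ divided by its total mass. Raising the log minimum wage by $d$ replaces $x$ with $x-d$.

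**Assumption 1 (mechanism).**

(a) The total masses $K_j(u,\mathbb R)$ are bounded.

(b) There is a probability measure $\nu$ such that $K_j(u,u+\cdot)\to\nu$ weakly as $u\to\infty$, for every $j$.

(c) For each $j$ and $v>0$, the median of the normalized measure $h_j(y,v)$ stays bounded above as $y\to-\infty$.

Part (b) defines latent wages. Without a minimum wage, a worker earns log skill plus an independent draw from an arbitrary unknown distribution $\nu$. No rate of convergence is imposed, so effects may extend over the whole wage distribution. Part (c) rules out mechanisms such as $K(u,\cdot)=\delta_{|u|}$, under which very poor regions look like very rich ones.

**Assumption 2 (regional heterogeneity).** The functions $\pi_j>0$, $m_j$, and $v_j>0$ are real analytic, and:

(a) no $v_j$, and no difference $v_j-v_l$ with $j\ne l$, is constant;

(b) at some $z$, the $p+1$ partial derivatives in $z$ of the density $\sum_j\pi_j\phi_{v_j}(\cdot-x-m_j)$ are linearly independent;

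(c) across regions, $z$ has a Lebesgue density.

Part (a) says that dispersion varies, and part (b) excludes redundant parameters. The support of $z$ may be arbitrarily small. The dependence among $A$, $\mu$, and $\theta$ is otherwise unrestricted, both within and across periods. A *structure* is a specification of all these objects.

When the log minimum wage rises by $\Delta>0$ between periods 0 and 1, I use the target parameter of Haanwinckel (2026). The $ATE$ averages two mean effects: that of moving $x_0$ to $x_0-\Delta$, and that of moving $x_1+\Delta$ to $x_1$. His restriction that wage levels have no trend reads

$$\mathbb E[x_0-x_1]=\Delta. \tag{2}$$

Theorem 1 does not use (2).

### 2.2 Three special cases

**The Normal-markdown model.** Truncation, censoring, and added employment mass are all linear in the latent density. Suppose latent standard deviations $\sigma$ exceed some $\sigma_0>0$. Take $J=1$, $v=\sigma^2-\sigma_0^2$, and $\nu=N(0,\sigma_0^2)$, and let $K(u,\cdot)$ be the job distribution of a region with relative location $u$ and dispersion $\sigma_0$. Then (1) reproduces the model for any markdown and any added-mass parameters.

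**Lee's model.** Let latent log wages be $\mu+\sigma Z$, where $Z$ is an unknown finite Normal mixture with distinct component variances. Such mixtures are dense in total variation among distributions with a density. Take $\theta=\sigma$ and $\nu=\delta_0$.

**Unobserved skill groups.** The shares, means, and variances of $J$ groups may all vary freely across regions, with a different mechanism for each group.

## 3 Variation in wage levels alone

Suppose regions differ only in location. Formally, set $J=1$, $A=1$, and $v=0$, so that $H(x)=K(x,\cdot)$ and the common latent shape is $\nu$. Let $\ell(x)=K(x,\mathbb R)\in[0,1]$ be the employment rate.

**Proposition 1.** *Suppose $x_0$ and $x_1$ have continuous distributions with bounded support and satisfy (2). For every $a\in[-1,1]$, there is another such structure with the same $\nu$ and the same joint distribution of the two periods' data, in which the employment $ATE$ equals*

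$$\tfrac12\,\mathbb E[\ell(x_1)-\ell(x_0)]+\tfrac a2 .$$

These are the bounds implied by knowing only that counterfactual employment rates lie in $[0,1]$. The data can order regions, but they do not tell us which two regions are $\Delta$ log points apart.

## 4 Variation in dispersion

### 4.1 The identification result

**Theorem 1.** *Consider two structures satisfying Assumptions 1 and 2, with primes marking the second. They may have different mechanisms, numbers of types, and dimensions of heterogeneity. Suppose $W(z)$ and $W'(z')$ have the same distribution across regions. Then for almost every $z$, every $z'$ with $W'(z')=W(z)$ satisfies*

$$H'(x'-d,\theta')=H(x-d,\theta)\qquad\text{for all }d\in\mathbb R.$$

Thus a region's wage distribution, read against the cross-section, determines its wage distribution at every minimum wage. It also determines the proportional change in its employment, even if employment is not observed. If employment is observed, $A$ is identified too.

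Applying the theorem once in each period identifies the $ATE$ on employment, quantiles, and quantile gaps. The mechanism and $\nu$ may differ between periods. Regression to the mean, regional convergence, and aggregate trends play no role.

### 4.2 Why dispersion helps

Take one type and $z=(x,v)$. Whatever the mechanism, (1) implies

$$H_v=\tfrac12H_{xx}. \tag{3}$$

Suppose a rival explains the same job distributions using different labels $(X,V)$, so that $H(x,v)=H'(X(x,v),V(x,v))$. Both models obey (3). Applying $\partial_v-\frac12\partial_x^2$ to the right side gives

$$
\big(X_v-\tfrac12X_{xx}\big)H'_x+\big(V_v-\tfrac12V_{xx}-X_x^2\big)H'_v-X_xV_xH'_{xv}-\tfrac12V_x^2H'_{vv}, \tag{4}
$$

which must vanish. If the four derivatives of $H'$ are linearly independent, each coefficient is zero. It follows that $V_x=0$, then $X_{xx}=0$, and then $X_v=0$. The rival's wage level is an affine function of the true one.

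The full proof must also handle unknown $A$ and an unknown number of types. It derives the required linear independence from Assumptions 1 and 2.

## 5 Estimation

### 5.1 Definition

Let $J=1$, $A=1$, and $z=(x,v)$. Record employment in $B$ sets of relative wages, so that $H$ is now a vector:

$$H(x,v)=\int\phi_v(u-x)k(u)\,du,\qquad k:\mathbb R\to[0,\bar k]^B.$$

Fix a compact rectangle $\mathcal Z\subset\mathbb R\times(0,\infty)$ and $\kappa>0$. Let $\mathcal H$ contain all such $H$ for which, on $\mathcal Z$,

- (i) $|H(z)-H(\tilde z)|\ge\kappa|z-\tilde z|$;
- (ii) the matrix $[H_x,H_v,H_{xv},H_{vv}]$ has smallest singular value at least $\kappa$.

No limit at infinity is required here. Both conditions hold for small $\kappa$ if four coordinates are probits $\Phi\big((x-u_b)/\sqrt{v+\sigma_0^2}\big)$ with distinct $u_b$. Two probits determine $z$, and (ii) reduces to a Vandermonde determinant. This covers the Normal-markdown model.

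**Assumption 3.** The true $H$ lies in $\mathcal H$. The pairs $(z_{r0},z_{r1})$, $r=1,\dots,R$, are i.i.d. and satisfy (2). The average of their two marginal distributions is concentrated on a set $Q\subset\mathcal Z$, where it has a density bounded away from zero. The set $Q$ is a finite union of closed rectangles with nonempty interiors, and its own interior is connected.

The researcher observes vectors $Y_{rt}$ with error $\varepsilon=\max_{r,t}|Y_{rt}-H(z_{rt})|$. The errors may come from sampling or from misspecification, and they may be correlated with anything. The outcome is $\Gamma(H)$ for a twice continuously differentiable $\Gamma$; total employment is one example. Define

$$
T_r(d)=\tfrac12\Big[\Gamma(H(x_{r0}-d,v_{r0}))-\Gamma(H(z_{r0}))+\Gamma(H(z_{r1}))-\Gamma(H(x_{r1}+d,v_{r1}))\Big],
$$

so that $ATE=\mathbb E\,T_r(\Delta)$.

The estimator has three steps.

1. Choose $\hat H\in\mathcal H$ and $\hat z_{rt}\in\mathcal Z$ to bring $\max_{r,t}|Y_{rt}-\hat H(\hat z_{rt})|$ within $1/R$ of its infimum.
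2. Compute $\hat\Delta=R^{-1}\sum_r(\hat x_{r0}-\hat x_{r1})$.
3. Set $\widehat{ATE}=R^{-1}\sum_r\hat T_r(\hat\Delta)$, where $\hat T_r$ uses the fitted objects.

### 5.2 Rates with and without dispersion differences

**Theorem 2.** *Under Assumption 3, let $\bar\Delta=R^{-1}\sum_r(x_{r0}-x_{r1})$. For every $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that, with probability tending to one,*

$$\Big|\widehat{ATE}-\frac1R\sum_rT_r(\bar\Delta)\Big|\le C_\gamma\,(\varepsilon+1/R)^\gamma .$$

*If $\varepsilon=O_p(R^{-1/2-c})$ for some $c>0$, then*

$$\sqrt R\,(\widehat{ATE}-ATE)\Rightarrow N\Big(0,\ \operatorname{Var}\big[T_r(\Delta)+\mathbb E[\partial_dT_r(\Delta)]\,(x_{r0}-x_{r1})\big]\Big).$$

With $n$ people sampled in each region and period, Hoeffding's inequality gives $\varepsilon=O_p(\sqrt{\log R/n})$. Hence $n\ge R^{1+c}$ for some $c>0$ suffices. The estimator is then asymptotically equivalent to an infeasible one that knows the mechanism and every region's latent parameters, and measures the reform by $\bar\Delta$. Counterfactual states may lie outside the support of the data.

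Proposition 1 used $v=0$, so one might suspect that Normal smoothing drives Theorem 2. The next result shows that the variation in $v$ is essential.

**Theorem 3.** *There are a class $\mathcal H$, a reform $\Delta$, and a constant $c>0$ with the following property. Consider structures with $H\in\mathcal H$, states in $\mathcal Z$ satisfying (2), and $v=1$ in every region. Sample $n$ people per region and period. For all large $nR$, every estimator of the employment $ATE$ errs by at least $c/\log(nR)$ with probability at least $1/3$ under one of these structures.*

## 6 Implications for applied work

1. Use several points of each region's wage distribution. A scalar exposure measure discards the information in (3).
2. Check that regions differ in more than wage levels. With level differences alone, the estimates depend on further restrictions such as functional form or stationarity.
3. Distinguish the assumptions needed for identification from those needed for precision. Theorem 1 dispenses with (2) by using the limit in Assumption 1(b), and it provides no rate. Theorem 2 uses (2) to fix the one unknown scale left by (4).

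## 7 Limits and broader relevance

The substantive restriction is that regional outcomes are linear in the skill distribution, with mechanisms common to all regions. This excludes feedback through region-specific skill prices, as in the canonical labor demand model that Haanwinckel also simulates. It excludes migration as well. Heterogeneity must be finite-dimensional and take the form in Assumption 2. I prove estimation results only for one type, and I do not study the computation or finite-sample behavior of the estimator, whose first step is nonconvex.

The argument uses only two features of a minimum wage: individual responses depend on distance to a common threshold, and they fade far above it. Other national thresholds with these features, such as passing scores, can be analyzed in the same way.

---

# Appendix

## A Proof of Theorem 1

For each Borel set, the mass that $H(z)$ assigns to it is real analytic in $z$. I repeatedly use the fact that a nonzero analytic function on a connected open set has a null zero set.

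For a vector-valued function $F$, let $\mathcal R(F,z)$ be the set of finite real linear combinations $D=\sum_\gamma c_\gamma\partial^\gamma$, including order zero, such that $DF(z)=0$. I call these the *relations* of $F$ at $z$. Define

$$M_j(z;s)=\pi_j\exp\{s(x+m_j)+s^2v_j/2\},$$

and regard $M=(M_1,\dots,M_J)$ as a function of $z$ whose values are tuples of functions of $s$.

Each $DM_j$ is a polynomial in $s$ times $M_j$. If the $v_j$ are distinct at $z$, comparing growth rates in $s$ gives

$$\textstyle\sum_jDM_j(z;i\xi)=0\text{ for all small real }\xi\quad\Longrightarrow\quad DM_j(z;\cdot)=0\text{ for every }j. \tag{5}$$

### A.1 The mechanism preserves relations

**Lemma 1.** *For almost every $z$, $\mathcal R(H,z)=\mathcal R(M,z)$.*

*Proof.* The function $M_j(z;i\xi)$ is the Fourier transform of $\pi_j\phi_{v_j}(\cdot-x-m_j)$. A relation of $M$ therefore annihilates each of these densities, and hence $H$. So $\mathcal R(M,z)\subset\mathcal R(H,z)$.

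For the converse, use hats for Fourier transforms. By Assumption 1, $\hat K_j(u;\xi)$ is bounded and equals $e^{i\xi u}(\hat\nu(\xi)+o(1))$ as $u\to\infty$. Dominated convergence gives, for every $\gamma$,

$$e^{-i\xi x}\,\partial^\gamma\hat H(x,\theta;\xi)\ \longrightarrow\ \hat\nu(\xi)\sum_j\partial^\gamma M_j(0,\theta;i\xi)\qquad(x\to\infty).$$

Fix $\theta$ with distinct $v_j(\theta)$; this excludes a null set. The relations of $M$ at $(x,\theta)$ do not depend on $x$. Take any finite set of derivatives of $M$ that are linearly independent there. By (5), and because $\hat\nu\neq0$ near zero, the corresponding limits are linearly independent functions of $\xi$.

Consequently some determinant $\det[\partial^\gamma\hat H(x,\theta;\xi_l)]_{\gamma,l}$ is nonzero for large $x$. By analyticity it is nonzero for all but countably many $x$. At those $x$, the same derivatives of $H$ are independent. Apply this to a basis of the derivatives of each bounded order, and use Fubini's theorem. ∎

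### A.2 Relations restrict relabelings

Work on an open box with coordinates $(x,\tau,\dots)$. Consider

$$\Psi_k=\exp\{sx+a_ks^2/2+b_ks+g_k\},\qquad k=1,\dots,J',$$

where $a_k,b_k,g_k$ are analytic and do not depend on $x$. Assume that the functions $c_k=\partial_\tau a_k/2$ are nonzero and pairwise distinct throughout the box. Consider also finitely many functions

$$\Omega_j=\exp\{V_js^2/2+X_js+G_j\},$$

where $V_j,X_j,G_j$ are arbitrary analytic functions on the box.

**Lemma 2.**

*(a) Suppose $\mathcal R(\Psi,z)\subset\mathcal R(\Omega,z)$ almost everywhere. Then every $\partial_xV_j\equiv0$. If $\partial_xX_j\not\equiv0$, then $X_j$ is affine in $x$ and $G_j$ is a polynomial in $x$ of degree at most two.*

*(b) Suppose $\mathcal R(\Omega,z)\subset\mathcal R(\Psi,z)$ at some point, and every $\partial_xV_j\equiv0$. Then $\partial_xX_j\not\equiv0$ for at least $J'$ indices $j$.*

*Proof.* Put $P_{bk}(s)=\partial_\tau^b\Psi_k/\Psi_k$. This is a polynomial in $s$ of degree $2b$ with leading coefficient $c_k^b$, and it does not depend on $x$.

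*Part (a).* Let $F(s,y)=\sum f_{ab}s^ay^b$ be the determinant whose row $b=0,\dots,J'$ is $(P_{b1}(s),\dots,P_{bJ'}(s),y^b)$. The operator $D=\sum f_{ab}\partial_x^a\partial_\tau^b$ annihilates every $\Psi_k$, because applying it produces a repeated column. By hypothesis and continuity, it annihilates every $\Omega_j$. Fix $j$ and drop the index.

Give $s$ weight one and $y$ weight two. Every monomial of $F$ has weight at most $N=J'(J'+1)$. By the Vandermonde formula, the part of weight $N$ is

$$F_0(s,y)=\prod_{k<l}(c_l-c_k)\cdot s^{J'(J'-1)}\prod_k(y-c_ks^2).$$

Let $F_1$ be the part of weight $N-1$. I examine three coefficients of the polynomial $D\Omega/\Omega$ in $s$, all of which must vanish.

First, $\partial_x^a\partial_\tau^b\Omega/\Omega$ has degree at most $2(a+b)$. The coefficient of $s^{2N}$ in $D\Omega/\Omega$ is therefore $F_0(1,0)(V_x/2)^N$. Since $F_0(1,0)\neq0$, we get $V_x=0$.

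Second, the degree bound now improves to $a+2b$, and the coefficient of $s^N$ is $F_0(X_x,V_\tau/2)$. Near any point where $X_x\neq0$, it follows that $V_\tau=2c_kX_x^2$ for a single $k$. Neither $V_\tau$ nor $c_k$ depends on $x$, so $X_{xx}=0$ there.

Third, write $w=X_xs+G_x$ and $y=V_\tau s^2/2+X_\tau s+G_\tau$. Here $w_x$ has degree at most zero in $s$, $y_x$ at most one, and $y_\tau$ at most two. Applying the $\tau$-derivatives first, induction gives

$$\partial_x^a\partial_\tau^b\Omega/\Omega=w^ay^b+(\text{terms of degree at most }a+2b-2).$$

The coefficient of $s^{N-1}$ is therefore

$$G_x\,\partial_1F_0+X_\tau\,\partial_2F_0+F_1=0,$$

where $\partial_1F_0$, $\partial_2F_0$, and $F_1$ are evaluated at $(X_x,V_\tau/2)$. These three values do not depend on $x$. Moreover $\partial_1F_0\neq0$, because $X_x\ne0$ and the $c_k$ are nonzero and distinct. Since $X_\tau$ is affine in $x$, so is $G_x$. The identities $X_{xx}=G_{xxx}=0$ extend to the box by analyticity.

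*Part (b).* Consider the operators $\partial_x^a\partial_\tau^b$ with $0\le a\le L$ and $0\le b<J'$. Their $J'(L+1)$ values on $\Psi$ are linearly independent. Indeed, a relation would give polynomials $p_b$ with $\sum_bp_b(s)P_{bk}(s)=0$ for all $k$, whereas $\det[P_{bk}]_{b<J'}$ has a nonzero Vandermonde leading coefficient. By hypothesis, their values on $\Omega$ are independent as well.

Each value on $\Omega_j$ is $\Omega_j$ times a polynomial of degree at most $L+2J'-2$. If $\partial_xX_j\equiv0$, the degree is at most $2J'-2$. So if $J_1$ indices have $\partial_xX_j\not\equiv0$, then $J'(L+1)\le J_1L+O(1)$. Let $L\to\infty$. ∎

### A.3 Completing the proof

The argument has four steps: construct a local relabeling, apply Lemma 2 to it, use the limit of a nonbinding minimum wage, and recover the counterfactuals.

*Step 1: A local relabeling.* By Assumption 2(b), $M$ and its $p+1$ first derivatives are linearly independent on an open set. (The skill density has mass one and its derivatives have mass zero.) By Lemma 1, the same holds for $H$ at some point, so the first derivatives of $W$ are independent there.

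Choose Borel sets $B_1,\dots,B_{p+1}$ for which $q(z)=(W(z)(B_i))_i$ has a nonzero Jacobian at that point, and hence almost everywhere. Then $q(z)$ has a density. Define $q'$ from $W'$ using the same sets. If $p'<p$, the range of $q'$ would be null, contradicting equality of distributions. By symmetry, $p'=p$.

By Sard's theorem, almost every $z$ is a regular point of $q$ for which $q(z)$ is a regular value of $q'$. Cover the regular points of each map by countably many open sets on which it is a diffeomorphism. This yields countably many analytic diffeomorphisms $\psi=q^{-1}\circ q'$ with connected open domains $U$.

On each $U$, the equality $W'=W\circ\psi$ holds either identically or only on a null set. Discard the images of these null sets. For almost every $z$, each $z'$ with $W'(z')=W(z)$ then lies in some $U$ with $\psi(z')=z$ and

$$H'=\rho\cdot H\circ\psi\quad\text{on }U, \tag{6}$$

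where $\rho>0$ is the analytic ratio of total masses.

Put $V_j=v_j\circ\psi$, $X_j=(x+m_j)\circ\psi$, and $G_j=\log(\rho\cdot\pi_j\circ\psi)$. I will show that on $U$,

$$\partial_{x'}V_j=0,\qquad\partial_{x'}X_j=1,\qquad\partial_{x'}G_j=0\qquad\text{for all }j. \tag{7}$$

By analyticity, it suffices to prove (7) on a small box.

*Step 2: Applying Lemma 2.* By Assumption 2(a), after a linear change of $\theta'$ there are a box and a coordinate $\tau$ for which the $\partial_\tau v_k'$ are nonzero and distinct. Take $\Psi=M'$ and $\Omega_j=\rho\cdot M_j\circ\psi$. Lemma 1, equation (6), and the chain rule give $\mathcal R(\Psi,z')=\mathcal R(\Omega,z')$ almost everywhere.

Lemma 2 shows that $\partial_{x'}V_j=0$ and

$$J'\le\#\{j:\partial_{x'}X_j\not\equiv0\}\le J.$$

Exchanging the two structures gives $J\le J'$. Hence $J=J'$, and the second conclusion of Lemma 2(a) applies to every $j$. For fixed $\theta'$, we can write $X_j=\alpha_jx'+\beta_j$, and $G_j$ is at most quadratic in $x'$. Equation (6) becomes

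$$H'(x',\theta')=\sum_je^{G_j(x')}\,h_j(\alpha_jx'+\beta_j,V_j). \tag{8}$$

Both sides are analytic in $x'$ on the whole real line, so (8) holds for all $x'\in\mathbb R$.

*Step 3: A nonbinding minimum wage.* Let $x'\to\infty$ in (8). By Assumption 1(b), the left side, translated by $-x'$, converges weakly to a probability measure. The terms on the right are nonnegative. Each therefore has bounded mass, and its mass outside $[x'-\sqrt{x'},x'+\sqrt{x'}]$ tends to zero. There are three cases.

- If $\alpha_j>0$ and $\alpha_j\neq1$, the term concentrates around $\alpha_jx'$. Its total mass must tend to zero.
- If $\alpha_j\le0$, at least half its mass lies below a fixed number, by Assumption 1(c) when $\alpha_j<0$. Its total mass again tends to zero.
- If $\alpha_j=1$, its mass is $e^{G_j}(1+o(1))$. The polynomial $G_j$ is therefore either constant or tends to $-\infty$.

Let $I$ be the set of $j$ with $\alpha_j=1$ and $G_j$ constant in $x'$. Membership is defined by analytic equations in $\theta'$, so $I$ is constant on a smaller box. Taking Fourier transforms of the limit of (8) gives, on that box,

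$$\hat\nu'(\xi)\sum_k\Psi_k(z';i\xi)=\hat\nu(\xi)\sum_{j\in I}\Omega_j(z';i\xi).$$

By (5), every relation of $(\Omega_j)_{j\in I}$ is a relation of $\Psi$ at any point where the $v'_k$ are distinct. Lemma 2(b) gives $|I|\ge J'=J$. This proves (7).

*Step 4: Counterfactuals.* Let $z'\in U$ and $z=\psi(z')$. By (6) and (7),

$$H'(x'-d,\theta')=\rho(z')\,H(x-d,\theta)$$

for small $d$, and hence for all $d$ by analyticity. As $d\to-\infty$, the masses of both $H'$ and $H$ tend to one. So $\rho(z')=1$. ∎

## B Proof of Theorem 2

Put $\delta=\varepsilon+1/R$. Write $O^*$ for a quantity bounded by $C_\gamma\delta^\gamma$ for every $\gamma<1$, with constants that do not depend on the fit. All estimates are bounded, so we may assume that $\delta$ is small.

The true parameters are feasible in the minimization, so

$$|\hat H(\hat z_{rt})-H(z_{rt})|\le2\delta\qquad\text{for all }r,t.$$

Members of $\mathcal H$ are holomorphic on $\mathbb C\times\{\operatorname{Re}v>0\}$. They satisfy $|H(\zeta,v)|\le Ce^{C|\zeta|^2}$, uniformly over $\mathcal H$ and over $v$ in compact sets.

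Cover $Q$ by a fixed finite family of small rectangles $S\subset Q$, linked to one another through overlapping interiors. Their size is chosen in Step 2 and depends only on the constants defining $\mathcal H$ and on $Q$. By a union bound, with probability tending to one, every point of each $S$ lies within $R^{-1/3}$ of a sampled state in $S$. Work on this event.

*Step 1: From sample points to derivatives.* Suppose $g$ is holomorphic and uniformly bounded on a complex ball centered in $S$, whose radius is fixed and at least ten times the diameter of $S$. I claim that if $g=O^*$ at the sampled states in $S$, then $g$ and each of its derivatives are $O^*$ on $S$.

A Taylor polynomial $P$ of degree $N=\lceil C\log(1/\delta)\rceil$ approximates $g$, and any given number of its derivatives, within $\delta$ on $S$. Markov's inequality for polynomials gives $\|\nabla P\|_S\le CN^2\|P\|_S$. Since $N=O(\log R)$, we have $N^2R^{-1/3}\to0$. Thus $\|P\|_S$ is at most twice the maximum of $|P|$ over the sampled states. Each derivative costs a further factor $CN^2$, which proves the claim.

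*Step 2: A local relabeling.* Pick a sampled state $z^*\in S$ with fitted state $\hat z^*$. By (ii), $D\hat H(\hat z^*)$ has a left inverse $\Lambda$ of norm at most $1/\kappa$. The holomorphic inverse function theorem, with the uniform bounds above, inverts $\Lambda\hat H$ on a ball of fixed radius around $\hat z^*$. Hence

$$\psi=(X,V)=(\Lambda\hat H)^{-1}\circ\Lambda H$$

is holomorphic and uniformly bounded on a ball of fixed radius around $z^*$. Choose the rectangles small relative to these radii.

By (i), the fitted state of any sampled $z\in S$ lies in the ball where $\Lambda\hat H$ is invertible. Therefore $\hat z=\psi(z)+O(\delta)$, and $\hat H\circ\psi-H=O(\delta)$ at sampled states. By Step 1, this difference and its derivatives are $O^*$ on $S$.

*Step 3: The relabeling is nearly affine.* Apply $\partial_v-\frac12\partial_x^2$ to that difference. Expression (4), with $\hat H$ in place of $H'$, is $O^*$. For small $S$, condition (ii) holds on $\psi(S)$ with $\kappa/2$. So all four coefficients in (4) are $O^*$.

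Since $|H_x|\ge\kappa$, the sum $|X_x|+|V_x|$ is bounded away from zero. The last two coefficients then imply that $V_x=O^*$ and that $|X_x|$ is bounded away from zero.

Step 1 allows us to differentiate these estimates. We obtain in turn

$$V_v-X_x^2=O^*,\qquad X_{xx}=O^*,\qquad X_v=O^*,\qquad X_{xv}=O^*.$$

Thus $\psi=L+O^*$ on $S$, where

$$L(x,v)=(\alpha x+\beta,\ \alpha^2v+\beta_v)$$

and $|\alpha|$ is bounded above and away from zero.

On an overlap of two rectangles, both affine maps match the fitted states up to $O^*$, so their coefficients agree up to $O^*$. A single $L$ therefore satisfies $\hat z_{rt}=L(z_{rt})+O^*$ for all $r,t$, and $\hat H\circ L-H=O^*$ on $Q$.

*Step 4: Extrapolation.* Fix a variance $v$ occurring in $Q$, and let $g(x)=\hat H(L(x,v))-H(x,v)$. This function is entire, satisfies $|g(\zeta)|\le Ce^{C|\zeta|^2}$, and is $O^*$ on an interval whose length is bounded below.

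Interpolate $g$ at $N$ Chebyshev nodes of that interval. Hermite's remainder formula on a circle of radius $\sqrt N$ gives, on any fixed bounded interval,

$$|g|\le C^N\cdot O^*+C^NN^{-N/2}.$$

Take $N=\lceil3\log(1/\delta)/\log\log(1/\delta)\rceil$. Then $C^N=\delta^{-o(1)}$ and $N^{-N/2}=\delta^{3/2-o(1)}$, so $g=O^*$ on the larger interval.

Finally, $\hat\Delta=\alpha\bar\Delta+O^*$. The fitted counterfactual states are therefore $L(x_{r0}-\bar\Delta,v_{r0})+O^*$ and $L(x_{r1}+\bar\Delta,v_{r1})+O^*$. It follows that $\hat T_r(\hat\Delta)=T_r(\bar\Delta)+O^*$ uniformly in $r$, which is the first claim.

For the second claim, choose $\gamma$ close enough to one that the remainder is $o_p(R^{-1/2})$. Expand $R^{-1}\sum_rT_r(\bar\Delta)$ around $\Delta$, use (2), and apply the central limit theorem. ∎

## C Proofs of the negative results

### C.1 Proposition 1

The function $f(c)=\Pr(x_0>c)-\Pr(x_1>c)$ is continuous, has compact support, and integrates to $\Delta$. Choose $c$ with $0<f(c)<1/3$. For small $\eta>0$, define

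$$\psi(x)=\eta x+L\,\mathbf 1\{x>c\},\qquad L=(1-\eta)\Delta/f(c).$$

The new states $x'_t=\psi(x_t)$ have continuous distributions and satisfy (2). They lie near $\{0,L\}$. The counterfactual states lie near $\{-\Delta,L-\Delta\}$ for period 0 and near $\{\Delta,L+\Delta\}$ for period 1. Since $L>5\Delta/2$, these three neighborhoods are disjoint for small $\eta$.

Set $K'(\psi(x),\cdot)=K(x,\cdot)$ for $x$ in the original supports. Set $K'=\ell_-\delta_0$ on the second neighborhood and $K'=\ell_+\delta_0$ on the third, where $\ell_\pm\in[0,1]$ and $\ell_--\ell_+=a$. Elsewhere set $K'=K$.

The data are unchanged. So is $\nu$, because $K'=K$ outside a bounded set. The new $ATE$ is

$$\tfrac12\big(\ell_--\mathbb E\ell(x_0)\big)+\tfrac12\big(\mathbb E\ell(x_1)-\ell_+\big).\qquad∎$$

### C.2 Theorem 3

*Step 1: A baseline mechanism.* Take $\mathcal Z=[-1,1]\times[1/2,2]$, $\Delta=0.2$, $\bar k=1/4$, and four distinct relative wages with job probabilities

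$$k(u)=\tfrac18(1,1,1,1)+\tfrac1{10}(\cos u,\ \sin u,\ \cos2u,\ \sin2u).$$

The first two coordinates of $H$ give (i). The Vandermonde determinant in $\pm i,\pm2i$ gives (ii). For small $\kappa$, both conditions also hold for every sufficiently small uniform perturbation of $k$. Employment $\ell(x)=\sum_bH_b(x,1)$ is strictly concave on $[-0.2,0.2]$.

*Step 2: A nearly equivalent mechanism.* Let $N=\lceil2\log(nR)\rceil$, $\omega=N^{-1/2}$, and $g(x)=x+\eta(\cos\omega x-1)$ for a small fixed $\eta>0$. Expand

$$H(g(x),1)=\sum_{j\ge0}\frac{\eta^j}{j!}(\cos\omega x-1)^j\,\partial_x^jH(x,1).$$

Term $j$ is a trigonometric sum with frequencies $|\lambda|\le2+j\omega$. The absolute values of its coefficients sum to at most $C(4\eta)^j/j!$.

Keep the terms with $j\le N$, and multiply the coefficient at frequency $\lambda$ by $e^{\lambda^2/2}\le e^{4+j}$. This undoes the Normal smoothing. It defines a mechanism $k'$ with $\|k'-k\|_\infty\le C\eta$, so $H'\in\mathcal H$, and

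$$H'(x,1)=H(g(x),1)+O(e^{-N}).$$

*Step 3: Different effects.* Let $U_0$ and $U_1$ be uniform on $[-0.1,0.1]$, with any joint distribution. Give $H'$ the states $x_0'=U_0+\Delta/2$ and $x_1'=U_1-\Delta/2$. Give $H$ the states $x_t=g(x'_t)$. Both structures satisfy (2), the latter because $g(x)-x$ is even. The two samples are within total variation distance $CnRe^{-N}\to0$.

The $ATE$ depends only on the marginal distributions, so I compute it with $U_0=U_1=U$. The primed structure has

$$ATE'=\mathbb E[\ell(x_1)-\ell(x_0)]+O(e^{-N}).$$

Also $x_t=x_t'+O(1/N)$, and

$$x_0-x_1-\Delta=-2\eta\sin(\omega U)\sin(\omega\Delta/2)=-\eta\Delta U/N+O(N^{-2}).$$

Therefore

$$ATE-ATE'=-\frac{\eta\Delta}{2N}\,\mathbb E\Big[U\big\{\ell_x(U-\Delta/2)+\ell_x(U+\Delta/2)\big\}\Big]+O(N^{-2}).$$

The expectation is strictly negative, because $\mathbb EU=0$ and $\ell_x$ is strictly decreasing. The two effects thus differ by at least a constant times $1/N$. An estimator accurate to less than half that distance, with probability above $2/3$ under both structures, would distinguish two samples whose total variation distance tends to zero. That is impossible. ∎
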